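\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{AS}{Assumption (S)}
\newtheorem*{AU}{Assumption (U)}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\A{{\mathbb A}}
\def\BB{{\mathbb B}}
\def\HH{{\mathbb H}}
\def\P{{\mathcal P}}
\def\Pac{{\mathcal P}_{\rm ac}}
\def\M{{\mathcal M}}
\def\X{{\mathcal X}}
\def\H{{\mathcal H}}
\def\Q{{\mathcal Q}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\S{{\mathcal S}}
\def\dist{{\rm d}}

\title[Mean field games from anonymity]{Mean field games from anonymity: the closed-loop limit without continuity}
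\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $n$-player stochastic differential games whose drifts and rewards are measurable functions of a player's state and of the empirical measure. No continuity is required in either variable, and the data may change arbitrarily with $n$. We prove that every limit point of closed-loop approximate Nash equilibria solves a mean field game, in which each player optimizes against the average Hamiltonian of the players at the same location. The effective coupling, which may be set-valued, is determined by a static large deviation problem for independent samples. The limiting game always has a solution, and monotonicity gives uniqueness and convergence of all equilibria. The proofs rest on a local equilibrium estimate valid for every strategy profile. We apply the results to flocking with a fixed number of nearest neighbors, and to a minority game whose formal mean field limit has no solution.
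\end{abstract}

\maketitle

\section{Introduction}

The theory of mean field games, due to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}, describes the equilibria of a large game through one representative player who reacts to the population and has no effect on it. Two hypotheses are used to justify this description. The first is \emph{anonymity}: a player's data depend on the others only through their empirical distribution. The second is \emph{continuity}: this dependence is regular, uniformly in the number of players. Anonymity is a natural feature of a model. Continuity often fails, as it does for votes, thresholds, rationing rules and interactions with a few nearest neighbors. In such games one player can change his own reward, or everybody's, by an amount of order one with an arbitrarily small move. This paper shows that, in the presence of idiosyncratic noise, anonymity is enough.

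The games we consider have the following form. The state of player $i$ follows
\begin{equation}\label{intro}
dX^i_t=b_0(X^i_t)dt+\sigma(X^i_t)\big(b_n(t,X^i_t,\mu^n_t,\alpha^i_t)dt+dB^i_t\big),\qquad \mu^n_t=\frac1n\sum_{j=1}^n\delta_{X^j_t},
\end{equation}
where the $B^i$ are independent Wiener processes. He observes the histories of all players and maximizes
\[
\E\left[\int_0^Tf_n(t,X^i_t,\mu^n_t,\alpha^i_t)dt+g_n(X^i_T,\mu^n_T)\right].
\]
The functions $b_n,f_n,g_n$ satisfy growth bounds and are continuous in the action. Otherwise they are only measurable, and the data for different values of $n$ need not be related. In particular, there is no obvious candidate for a limiting game. We show that the limit has this structure:
\begin{enumerate}
\item Each player carries a Hamiltonian, which depends on the exact configuration. Averaging over the players near $x$ gives a random field $H(t,x,z)$, and averaging terminal rewards gives a random field $G(x)$.
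\item The representative player treats $H$ and $G$ as exogenous and solves the corresponding control problem.
\item The conditional law $\mu$ of his optimal path is the law of the population.
\item At time $t$, the local averages are mixtures of those which independent samples from $\mu_t$ produce with probability $e^{-o(n)}$.
\end{enumerate}
The last condition involves no dynamics and no strategies. It closes the system, and for continuous data it gives back the usual coupling.

Carmona and Lacker \cite{CL} introduced the weak formulation of mean field games, which we adopt. It allowed them to dispense with continuity in the state, and to treat rank and nearest-neighbor effects. They proved existence and uniqueness, and constructed approximate equilibria for finite-player games, assuming continuity in the measure for a strong topology. See \cite{HS,PT} for later developments of this approach.

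The opposite question, whether $n$-player equilibria converge to the mean field game, has been studied by two methods. Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} use a smooth solution of the master equation. Lacker \cite{L16,L20} uses compactness, and proves in \cite{L20} that for bounded continuous data all limits of closed-loop equilibria are \emph{weak} mean field equilibria, in which the population flow may be random. This is the closest precursor of our main theorem. It was extended to common noise by Lacker and Le Flem \cite{LF}, and to interaction through controls by Djete \cite{D23}. Beyond continuous couplings, the results we know concern one family, in which the data depend continuously on the empirical measure smoothed at a scale $\epsilon_n\to0$; see \cite{Ca,FGL,D26}. The most general of these, by Djete \cite{D26}, proves closed-loop convergence when $n\epsilon_n^d\to\infty$.

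Our main result, Theorem \ref{th:main}, removes every assumption on the form of the interaction. It is accompanied by analogs of the three theorems of \cite{CL}: existence, uniqueness under monotonicity, and the construction of distributed approximate equilibria. The diffusion may be degenerate, provided its transition densities are continuous in total variation. Example \ref{ex:labels} shows that this smoothing cannot simply be omitted, and that the data cannot be allowed to depend arbitrarily on past states.

The main new ingredient is Proposition \ref{pr:LE}. Over a time interval of length $\delta$, the players together can spend only $O(n\delta)$ in relative entropy, while the noise reshuffles them locally. Consequently, whatever their strategies, the unordered configuration avoids every event that is exponentially unlikely for independent samples. It follows that no anonymous rule can reward a group of players for their past, except through their present positions.

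Several ideas are borrowed. Deducing local equilibrium from an entropy bound goes back to Guo, Papanicolaou and Varadhan \cite{GPV}. Comparisons between shuffled and i.i.d.\ samples are studied by Han and Niles-Weed \cite{HN} and, in differential privacy, by Feldman, McMillan and Talwar \cite{FMT}. The comparison we need is cruder than theirs, but uses only closeness in total variation. Our treatment of deviations, by empirical measures weighted with Girsanov densities, follows \cite{L20,LF}. In economics, the smallness of individual influence in noisy anonymous environments appears in \cite{AS,AB}, and set-valued payoffs at discontinuities in \cite{SZ}.

Section \ref{se:app} presents two applications. Section \ref{se:mfg} constructs the limiting game and states existence and uniqueness, and Section \ref{se:conv} states the limit theorems. Section \ref{se:disc} discusses the assumptions and explains how to compute the effective coupling, which Section \ref{se:app2} does for the applications. The local equilibrium estimates are proved in Section \ref{se:LE}, and the main theorems in Section \ref{se:proofs}.

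\section{Applications}\label{se:app}

\subsection{Flocking with a fixed number of neighbors}\label{se:flock}
Individual $i$ has a position and a velocity in $\R^q$, with
\[
dY^i_t=V^i_tdt,\qquad dV^i_t=\alpha^i_tdt+\sigma_0dB^i_t,
\]
where $\sigma_0$ is an invertible matrix and $\alpha^i$ takes values in a compact set. Let $\mathcal N^i_t$ index the $k$ other individuals closest in position to $i$. The cost to be minimized is
\[
\E\int_0^T\Big(|\alpha^i_t|_R^2+\Big|\frac ck\sum_{j\in\mathcal N^i_t}(V^j_t-V^i_t)\Big|_Q^2\Big)dt,
\]
where $|v|_Q^2=v^\top Qv$, and $Q,R$ are positive semidefinite. This model comes from \cite{CL}, where the limit is taken with $k/n$ fixed so as to obtain a continuous function of the measure. In the field study \cite{Ba} which motivates it, $k$ is six or seven. We keep $k$ fixed. The cost then remains random as $n\to\infty$, even given the limiting population law.

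\subsection{A minority game}\label{se:min}
Let $dX^i_t=\alpha^i_tdt+dB^i_t$, with $X^i_0=0$ and $|\alpha^i_t|\le1$. Each player pays $\frac12\int_0^T|\alpha^i_t|^2dt$ and wants to finish on the less popular side. His terminal reward is
\[
g(x,m)=-\tanh(x)\operatorname{sgn}\Big(\int\tanh\,dm\Big),\qquad \operatorname{sgn}(0):=1.
\]
The mean field game with these data has no deterministic solution. Indeed, against the reward $-s\tanh$, with $s=\pm1$, a small constant drift yields a positive payoff. The optimal terminal law $m$ therefore satisfies $s\int\tanh\,dm<0$, which is inconsistent with $s=\operatorname{sgn}(\int\tanh\,dm)$. We will see that the $n$-player equilibria nevertheless converge.

\section{Mean field games}\label{se:mfg}

For a Polish space $E$, we give $\P(E)$ the weak topology, with the bounded Lipschitz metric $\dist$. We write $\|m\|=\sup_{|\phi|\le1}\int\phi\,dm$ for the total variation norm, $\Pac$ for the absolutely continuous elements of $\P(\R^d)$, and $e_n(x)=\frac1n\sum_i\delta_{x_i}$. The measure
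\[
\vartheta(dt):=dt+\delta_T(dt)
\]
on $[0,T]$ lets us treat running and terminal rewards together. The index $n$ ranges over any infinite set of integers.

\subsection{The finite-player games}
Fix $\lambda_0\in\P(\R^d)$ and coefficients $b_0:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d'}$. The uncontrolled state equation is
\begin{equation}\label{sde}
dX_t=b_0(X_t)dt+\sigma(X_t)dW_t,\qquad X_0\sim\lambda_0 .
\end{equation}
The following assumptions are always in force.

\begin{AS}\
\begin{enumerate}[(S.1)]
\item The action space $A$ is compact metric. The functions $(b_n,f_n):[0,T]\times\R^d\times\P(\R^d)\times A\to\R^{d'}\times\R$ and $g_n:\R^d\times\P(\R^d)\to\R$ are Borel, and $(b_n,f_n)$ is continuous in the action. There is a constant $K$ with $|b_n|\le K$ for all $n$.
\item The coefficients $b_0,\sigma$ are Lipschitz. For $t>0$, the transition kernel $P_t(x,\cdot)$ of \eqref{sde} belongs to $\Pac$ and is continuous in $x$ for the total variation norm.
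\item There are $c_0,p\ge0$ with $\int|x|^{2p}\lambda_0(dx)<\infty$ such that, for all $n,t$ and almost every $x\in(\R^d)^n$, the measure $m=e_n(x)$ satisfies
\[
\int\Big(\sup_{a\in A}|f_n(t,y,m,a)|^4+|g_n(y,m)|^4\Big)m(dy)\le c_0\Big(1+\int|y|^pm(dy)\Big).
\]
\end{enumerate}
\end{AS}

Uniformly bounded rewards satisfy (S.3) with $p=0$. Condition (S.2) holds for Brownian motion and for the kinetic dynamics of Section \ref{se:flock}, whose kernels are nondegenerate Gaussians.

Let $\C=C([0,T];\R^d\times\R^{d'})$, with canonical process $\omega=(X,W)$ and natural filtration $(\F_t)$. Let $\X\in\P(\C)$ be the law of the solution of \eqref{sde} together with its driving noise. For a measure $\mu$ on $\C$, we write $\mu_t$ for the law of $X_t$.

The $n$-player game is defined on $(\C^n,\X^{\otimes n})$, with coordinates $\omega^i=(X^i,W^i)$ and completed filtration $(\F^n_t)$. Put $\mu^n=\frac1n\sum_i\delta_{\omega^i}$. Let $\A_n$ be the set of progressively measurable $A$-valued processes. For a \emph{profile} $\alpha=(\alpha^1,\dots,\alpha^n)\in\A_n^n$, define
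\[
\frac{dP^\alpha}{d\X^{\otimes n}}=\mathcal E\Big(\sum_{i=1}^n\int_0^\cdot\beta^i_t\cdot dW^i_t\Big)_T,\qquad \beta^i_t=b_n(t,X^i_t,\mu^n_t,\alpha^i_t).
\]
Under $P^\alpha$, the processes $B^i=W^i-\int_0^\cdot\beta^i_tdt$ are independent Wiener processes and \eqref{intro} holds. When the matrices $\sigma(x)$ are injective, $W^i$ is a nonanticipative function of $X^i$, and $\A_n$ is the usual set of path-dependent closed-loop controls. The reward of player $i$ and the average \emph{Nash gap} are
\begin{align*}
J_{n,i}(\alpha)&=\E^\alpha\Big[\int_0^Tf_n(t,X^i_t,\mu^n_t,\alpha^i_t)dt+g_n(X^i_T,\mu^n_T)\Big],\\
\epsilon_n(\alpha)&=\frac1n\sum_{i=1}^n\Big(\sup_{\alpha'\in\A_n}J_{n,i}(\alpha^{-i},\alpha')-J_{n,i}(\alpha)\Big).
\end{align*}
Every $\epsilon$-Nash equilibrium satisfies $\epsilon_n(\alpha)\le\epsilon$.

\subsection{Construction of the mean field game}
Let $\H$ be the space of convex $K$-Lipschitz functions on $\R^{d'}$, with the complete metric $\dist_\H(h,h')=\sum_{j\ge1}2^{-j}(1\wedge\sup_{|z|\le j}|h(z)-h'(z)|)$. The sets $\{h:|h(0)|\le r\}$ are compact. Define $h_n(t,x,m)\in\H$ by
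\[
h_n(t,x,m)(z)=\begin{cases}\max_{a\in A}\{f_n(t,x,m,a)+z\cdot b_n(t,x,m,a)\},&t<T,\\ g_n(x,m),&t=T.\end{cases}
\]
A maximizing action can be selected in a Borel way \cite[Theorem 18.19]{AlB}. For a configuration $x\in(\R^d)^n$, mark each player with his Hamiltonian, and set
\[
N_{n,t}(x)=\frac1n\sum_{i=1}^n\delta_{(x_i,\,h_n(t,x_i,e_n(x)))}\in\P(\R^d\times\H).
\]

\begin{definition}\label{def:Gamma}
For $t\in[0,T]$ and $m\in\Pac$, the \emph{effective coupling} $\Gamma_t(m)$ is the set of $\nu\in\P(\R^d\times\H)$ with first marginal $m$ for which there exist $n_j\to\infty$, $\epsilon_j\to0$, and $m_j\in\Pac$ with $\|m_j-m\|\to0$, such that
\[
m_j^{\otimes n_j}\big(\dist(N_{n_j,t},\nu)<\epsilon_j\big)\ge e^{-\epsilon_jn_j}.
\]
\end{definition}

Next we describe the problem of the representative player. An \emph{environment} is a filtered probability space $(\Omega^0,(\G_t)_{t\le T},P^0)$, representing public information, together with a random probability kernel $\rho_t(x,dh)$ from $\R^d$ to $\H$ that is jointly measurable for the progressive and Borel $\sigma$-fields. On $\Omega^0\times\C$ we use the measure $\bar P=P^0\otimes\X$ and the usual augmentation of $(\G_t\otimes\F_t)$. We require that
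\begin{equation}\label{L2}
\bar\E\int\!\!\int|h(0)|^2\rho_t(X_t,dh)\vartheta(dt)<\infty .
\end{equation}
The averaged Hamiltonian, terminal reward and running reward are
\begin{gather*}
H(t,x,z)=\int h(z)\rho_t(x,dh),\qquad G(x)=H(T,x,0),\\
\ell(t,x,v)=\inf_{z}\{H(t,x,z)-z\cdot v\}.
\end{gather*}
Thus $\ell(t,x,v)$ is the best average reward compatible with the average drift $v$. Let $\BB$ be the set of progressively measurable $\R^{d'}$-valued processes bounded by $K$. For $\beta\in\BB$, put $d\bar P^\beta/d\bar P=\mathcal E(\int\beta\cdot dW)_T$ and
\[
J(\beta)=\bar\E^\beta\Big[\int_0^T\ell(t,X_t,\beta_t)dt+G(X_T)\Big]\in[-\infty,\infty),\qquad V=\sup_{\beta\in\BB}J(\beta).
\]
The marginal of $\bar P^\beta$ on $\Omega^0$ is $P^0$, so the player has no influence on the environment. Let $\mu^\beta$ denote the conditional law of $\omega$ given $\G_T$ under $\bar P^\beta$. It is almost surely equivalent to $\X$.

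\begin{definition}\label{def:sol}
A \emph{solution of the MFG} is an environment and a control $\beta\in\BB$ such that, with $\mu=\mu^\beta$ and $\nu_t(dx,dh)=\mu_t(dx)\rho_t(x,dh)$:
\begin{enumerate}[(i)]
\item $J(\beta)=V$;
\item almost surely, $\nu_T\in\Gamma_T(\mu_T)$, and for almost every $t$ the measure $\nu_t$ is a mixture of elements of $\Gamma_t(\mu_t)$.
\end{enumerate}
\end{definition}

When $\Gamma$ is single-valued, (ii) says that $H(t,\cdot,\cdot)$ is a deterministic function of $\mu_t$, and $G$ of $\mu_T$. We then have a weak equilibrium of an ordinary mean field game, with relaxed controls, as in \cite{L16,L20}.

\subsection{Existence and uniqueness}

\begin{theorem}\label{th:exist}
For all $n$ and $\epsilon>0$, the $n$-player game has an $\epsilon$-Nash equilibrium. The MFG has a solution.
\end{theorem}

Uniqueness requires a version of the condition of Lasry and Lions.

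\begin{AU}\
\begin{enumerate}[(U.1)]
\item $b_n=b(t,x,a)$ and $f_n=f^0(t,x,a)+F_n(t,x,m)$, where $f^0$, $F_n$ and $g_n$ are uniformly bounded.
\end{enumerate}
Put $H_0(t,x,z)=\max_a\{f^0(t,x,a)+z\cdot b(t,x,a)\}$ for $t<T$, and $H_0(T,\cdot,\cdot)=0$. For $\nu\in\Gamma_t(m)$, let $F^\nu(x)$ be the conditional mean of $h(0)-H_0(t,x,0)$ given $x$ under $\nu$.
\begin{enumerate}
\item[(U.2)] $H_0$ is differentiable in $z$.
\item[(U.3)] For all $t$, all equivalent $m,m'\in\Pac$, and all $\nu\in\Gamma_t(m)$, $\nu'\in\Gamma_t(m')$,
\[
\int(F^\nu-F^{\nu'})\,d(m-m')\le0 .
\]
\end{enumerate}
\end{AU}

\begin{theorem}\label{th:uniq}
Under (U), there is a deterministic $\hat\mu\in\P(\C)$ such that $\mu=\hat\mu$ almost surely for every solution of the MFG.
\end{theorem}

\section{Limits of finite-player games}\label{se:conv}

Besides $\mu^n$, we keep track of the Hamiltonians actually experienced by the players, through
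\[
\nu^n_t=N_{n,t}(X^1_t,\dots,X^n_t),\qquad \nu^n(dt,dx,dh)=\vartheta(dt)\nu^n_t(dx,dh).
\]

\begin{theorem}\label{th:main}
Let $\alpha^n\in\A^n_n$ satisfy $\epsilon_n(\alpha^n)\to0$. Every subsequence has a further subsequence, and a corresponding solution of the MFG, such that $(\mu^n,\nu^n)$ under $P^{\alpha^n}$ converges in law to $(\mu,\vartheta(dt)\nu_t)$, and
\[
\frac1n\sum_{i=1}^nJ_{n,i}(\alpha^n)\to V .
\]
\end{theorem}

Only (S) is assumed, and the profiles need not be symmetric or Markovian. The theorem says that in every large anonymous game the players behave as price takers. Each acts as if the opportunities at $x$ were those of the crowd at $x$, and as if he could not alter them.

\begin{corollary}\label{co:conv}
Under (U), $\mu^n\to\hat\mu$ in probability for every sequence of profiles with $\epsilon_n(\alpha^n)\to0$.
\end{corollary}

In the other direction, a deterministic solution yields distributed approximate equilibria wherever the effective coupling is single-valued.

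\begin{theorem}\label{th:approx}
Assume (U.1). Let $\hat\alpha$ be a progressively measurable $A$-valued process on $\C$, and let $\hat\mu$ be the law with density $\mathcal E(\int b(t,X_t,\hat\alpha_t)\cdot dW_t)_T$ with respect to $\X$. Suppose that $\Gamma_t(\hat\mu_t)=\{\hat\nu_t\}$ for $\vartheta$-almost every $t$, and that $F_t=F^{\hat\nu_t}$ is jointly measurable. Suppose also that $\hat\alpha$ is optimal for the one-player problem with drift $b$ and reward
\[
\int_0^Tf^0(t,X_t,\alpha_t)dt+\int F_t(X_t)\vartheta(dt).
\]
Then the controls $\hat\alpha(\omega^i)$, $i\le n$, form an $\epsilon_n$-Nash equilibrium for some $\epsilon_n\to0$.
\end{theorem}

\section{Discussion of the assumptions and examples}\label{se:disc}

\subsection{Computing the effective coupling}
It follows from Definition \ref{def:Gamma} that $\Gamma_t(m)=\{\nu\}$ as soon as
\begin{equation}\label{conc}
\limsup_j\frac1{n_j}\log m_j^{\otimes n_j}\big(\dist(N_{n_j,t},\nu)>\epsilon\big)<0
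\end{equation}
for all $\epsilon>0$, all $n_j\to\infty$, and all $m_j\in\Pac$ with $\|m_j-m\|\to0$. The complement of a ball around $\nu$ is covered by finitely many sets $\{\nu':|\int\phi\,d(\nu'-\nu)|>\epsilon'\}$, with $\phi$ bounded and Lipschitz. So \eqref{conc} can be checked one test function at a time.

The first criterion covers weakly continuous data, as in \cite{L20}, and setwise continuous data such as the rank effects of \cite{CL}.

\begin{proposition}
Suppose $h_n=h$ does not depend on $n$. Fix $t$ and $m\in\Pac$, and suppose that for $m$-almost every $x$ the map $h(t,x,\cdot)$ is continuous at $m$ for the topology of setwise convergence. Then $\Gamma_t(m)=\{m(dx)\delta_{h(t,x,m)}(dh)\}$.
\end{proposition}
\begin{proof}
Fix $\epsilon,n_j,m_j$ as above. Let $p_j(x)$ be the probability that
\[
\dist_\H\big(h(t,x,e_{n_j}(x,x_2,\dots,x_{n_j})),h(t,x,m)\big)>\epsilon,
\]
where $x_2,x_3,\dots$ are i.i.d.\ with law $m_j$. A setwise neighborhood involves finitely many sets, so Hoeffding's inequality gives $\limsup_jn_j^{-1}\log p_j(x)<0$ for almost every $x$. Hence there are $c>0$ and a set of $m$-measure greater than $1-\epsilon$ on which $p_j\le e^{-cn_j}$ for all large $j$. By a union bound, outside an exponentially unlikely event, all but $2\epsilon n_j$ of the marks are within $\epsilon$ of $h(t,x_i,m)$. Hoeffding's inequality for the i.i.d.\ pairs $(x_i,h(t,x_i,m))$ now gives \eqref{conc}.
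\end{proof}

The second criterion allows a player to have a large effect on a few others. Let $\bar\nu_{n,t}[m]$ be the mean of $N_{n,t}$ under $m^{\otimes n}$.

\begin{proposition}[Bounded externalities]\label{pr:ext}
Suppose there is $C_1$ such that, for all $n,t$ and almost every pair of configurations $x,x'$ differing in one coordinate,
\[
\sum_{i=1}^n\dist_\H\big(h_n(t,x_i,e_n(x)),h_n(t,x'_i,e_n(x'))\big)\le C_1 .
\]
Then $\bar\nu_{n,t}$ is Lipschitz from $(\Pac,\|\cdot\|)$ to $(\P(\R^d\times\H),\dist)$, uniformly in $n$ and $t$. If $\bar\nu_{n,t}[m]\to\nu$, then $\Gamma_t(m)=\{\nu\}$. If the data do not depend on time, then after passing to a subsequence $\Gamma_t(m)$ is a singleton for all $t$ and all $m\in\Pac$.
\end{proposition}
\begin{proof}
If $\phi$ is bounded by $1$ and $1$-Lipschitz, moving one player changes $\int\phi\,dN_{n,t}$ by at most $(C_1+2)/n$. Replacing the factors of $m^{\otimes n}$ by $m'$ one at a time proves the Lipschitz bound. Together with McDiarmid's bounded differences inequality \cite{McD}, this gives \eqref{conc}. For compactly supported $m$, the sequence $\bar\nu_{n,t}[m]$ is tight by (S.3). Extract a subsequence that converges on a countable dense set of such $m$, for $t=0$ and $t=T$. By the Lipschitz bound it converges on all of $\Pac$.
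\end{proof}

\subsection{The role of (S.2)}
If players carry labels that the noise does not erase, a discontinuous rule can read them, and the theorem fails.

\begin{example}\label{ex:labels}
Let the state be $(X,U)$, with $dX_t=\alpha_tdt+dB_t$, $X_0=0$ and $|\alpha_t|\le1$, and with $U$ uniform on $[0,1]$ and constant in time. There is no running reward. Player $i$ receives $s_i\tanh(X^i_T)$, where $s_i=\pm1$ according to the parity of the rank of $U^i$. These data are anonymous and bounded, and $\alpha^i\equiv s_i$ is a dominant strategy.

In the limit, $U$ is independent of $X$, and $X$ is an equal mixture of Brownian motions with drifts $\pm1$. Its drift in its own filtration is $\beta_t=\tanh(X_t)$. The local averages are $H(z)=|z|$ and $G(x,u)=\tanh^2(x)$. Since $|\beta_t|<1$, Lemma \ref{le:bsde} below shows that $\beta$ could be optimal only if $Z=0$. Then $\tanh^2(W_T)$ would be orthogonal to all stochastic integrals, and hence constant. So condition (i) of Definition \ref{def:sol} fails.

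The same argument applies if $U$ is a Brownian motion and $s_i$ is computed from the ranks at time zero. Thus the theorem does not extend to arbitrary path-dependent data, even with nondegenerate noise.
\end{example}

\section{Applications revisited}\label{se:app2}

\subsection{Flocking with a fixed number of neighbors}
Assume $\lambda_0$ has a moment of order $16$. For an absolutely continuous $m(dy,dv)$ with second moments, let $\bar v_m(y)$ and $\Sigma_m(y)$ be the mean and covariance matrix of $m(dv|y)$.

\begin{proposition}
The model of Section \ref{se:flock} satisfies (S) and (U.1) except for boundedness of the rewards, and its effective coupling is single-valued. Every limit point of approximate Nash equilibria is a weak equilibrium of the mean field game with running cost
\[
|a|_R^2+c^2|v-\bar v_m(y)|_Q^2+\frac{c^2}k\operatorname{tr}\big(Q\Sigma_m(y)\big).
\]
\end{proposition}

In the limit, then, individuals align with the local mean velocity, and they also avoid places where velocities are dispersed. The second effect is absent when $k$ grows with $n$.

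\begin{proof}
Take $b_n=\sigma_0^{-1}a$, and set the alignment cost to zero on the null set of configurations with ties. By Stone's lemma \cite[Corollary 6.1]{GKKW}, a point is among the $k$ nearest neighbors of at most $k\gamma_q$ others, where $\gamma_q$ depends only on $q$. This gives (S.3) with $p=8$. It also shows that moving one player changes at most $1+2k\gamma_q$ marks, so Proposition \ref{pr:ext} applies.

Fix $t<T$. We claim that $\bar\nu_{n,t}[m]$ converges to the law of
\[
\Big((y,v),\ H_0-\Big|\frac ck\sum_{l=1}^k(v_l-v)\Big|_Q^2\Big)\quad\text{under}\quad m(dy,dv)\prod_{l=1}^km(dv_l|y),
\]
where $H_0(z)=\max_a\{z\cdot\sigma_0^{-1}a-|a|_R^2\}$. Both the sequence and the proposed limit are uniformly Lipschitz functions of $m$ in total variation. We may therefore assume that the density of $m$ is constant on the cubes of a grid. With probability tending to one, the $k$ neighbors of player $1$ have positions in the same cube as his. Given all positions, the velocities are independent, with laws depending only on these cubes. This proves the claim. Averaging over $v_1,\dots,v_k$ gives the stated cost, and Theorem \ref{th:main} completes the proof.
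\end{proof}

\subsection{A minority game}

\begin{proposition}
In the game of Section \ref{se:min}, for every sequence of approximate Nash equilibria, the empirical measure of $X^1,\dots,X^n$ converges in probability to Wiener measure.
\end{proposition}
\begin{proof}
Conditions (S), (U.1) and (U.2) are clear, and $F^\nu=0$ for $t<T$. Put $I(m)=\int\tanh\,dm$. The measure $N_{n,T}$ always lies in the closed set of laws of $(x,-s\tanh x)$ under some $m$, with $s=\pm1$ and $sI(m)\ge0$. Every element of $\Gamma_T(m)$ is therefore of this form. For two such elements, the integral in (U.3) equals $-(s-s')(I(m)-I(m'))\le0$. So (U) holds.

If $m$ is symmetric, each sign occurs with probability $1/2$ under $m^{\otimes n}$, and both belong to $\Gamma_T(m)$. Consider the environment in which $G=-s\tanh$, with $s$ a fair sign revealed only at time $T$. There $J(\beta)=-\frac12\bar\E^\beta\int_0^T|\beta_t|^2dt$, so $\beta=0$ is a solution. Apply Corollary \ref{co:conv}.
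\end{proof}

\section{Proofs of the local equilibrium estimates}\label{se:LE}

No equilibrium property is used in this section. Constants $C$ depend only on the quantities in (S), and never on $n$ or on the profile.

\begin{lemma}\label{le:mom}
Under every $P^\alpha$, the law of $\omega^i$ has a density of $L^2(\X)$-norm at most $e^{K^2T/2}$. In particular, these laws form a tight family. Moreover, for $t>0$,
\[
\frac1n\sum_{i=1}^n\E^\alpha\Big[\sup_a|f_n(t,X^i_t,\mu^n_t,a)|^4+|g_n(X^i_T,\mu^n_T)|^4\Big]\le C .
\]
\end{lemma}
\begin{proof}
Let $P'$ be defined like $P^\alpha$, with $\beta^i$ replaced by zero. Under $P'$, the law of $\omega^i$ is $\X$, and $dP^\alpha/dP'=\mathcal E(\int\beta^i\cdot dW^i)_T$ has second moment at most $e^{K^2T}$. Conditioning on $\omega^i$ proves the first claim. By Cauchy--Schwarz, $\E^\alpha|X^i_t|^p\le C$. The configuration at time $t>0$ has a density, so (S.3) gives the last claim.
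\end{proof}

\subsection{Shuffled samples}
The next lemma bounds the law of an unordered independent sample by that of an i.i.d.\ sample. The bound holds for all events, however irregular.

\begin{lemma}\label{le:shuffle}
Let $p_1,\dots,p_n,\kappa_1,\dots,\kappa_L\in\Pac$, let $l_1,\dots,l_n\in\{1,\dots,L\}$, and put $\eta=\frac1n\sum_i\|p_i-\kappa_{l_i}\|$. There is an absolutely continuous probability measure $\pi$ on $\{1,\dots,L\}\times\R^d$, with $\|\pi-\frac1n\sum_i\delta_{l_i}\otimes\kappa_{l_i}\|\le3\eta$, such that for every symmetric Borel function $\Phi\ge0$,
\[
\int\Phi\big((l_i,x_i)_{i\le n}\big)\prod_{i=1}^np_i(dx_i)\le e^{2n\eta}(n+1)^L\int\Phi\,d\pi^{\otimes n}.
\]
\end{lemma}
\begin{proof}
First let $L=1$, and write $\kappa=\kappa_1$. Put $r_i=(p_i-\kappa)^+$ and $r=\frac1n\sum_ir_i$, so that $r$ has mass $\eta/2$. Use $p_i\le\kappa+r_i$ and expand the product. By symmetry of $\Phi$, the terms containing exactly $s$ factors $r_i$ contribute at most
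\[
\frac{n^s}{s!}\int\Phi\,d\big(r^{\otimes s}\otimes\kappa^{\otimes(n-s)}\big).
\]
Since $\binom ns\ge(n/s)^s$ and $s!\ge(s/e)^s$, we have $n^s/s!\le e^s\binom ns$. Summing over $s$ gives
\[
\int\Phi\,d(p_1\otimes\dots\otimes p_n)\le\int\Phi\,d(\kappa+er)^{\otimes n}\le e^{2n\eta}\int\Phi\,d(\kappa')^{\otimes n},
\]
where $\kappa'=(\kappa+er)/(1+e\eta/2)$ is a probability measure with $\|\kappa'-\kappa\|\le e\eta$.

For general $L$, apply this to each group of indices with the same $l_i$ in turn. This replaces each $p_i$ by a measure $\kappa'_{l_i}$, at the total cost of a factor $e^{2n\eta}$. Let $\pi=\frac1n\sum_i\delta_{l_i}\otimes\kappa'_{l_i}$. Under $\pi^{\otimes n}$, the group sizes equal their expectations with probability at least $(n+1)^{-L}$; see \cite[Theorem 11.1.4]{CT}. The conditional expectation of $\Phi$ on this event is $\int\Phi((l_i,x_i)_i)\prod_i\kappa'_{l_i}(dx_i)$.
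\end{proof}

\subsection{Local equilibrium}
Let $\D_k$ be the partition of $\R^d$ consisting of the dyadic cubes of side $2^{-k}$ in $[-2^k,2^k)^d$ and one unbounded cell. A \emph{step measure of level $k$}, on $\R^d$ or on $\{0,1\}\times\R^d$, is a probability measure whose density is constant in $x$ on each cell. Step measures of a given level form a compact set in total variation, and their union over $k$ is dense among absolutely continuous laws. Let $\M(k,\delta)$ be the set of absolutely continuous laws on $\{0,1\}\times\R^d$ within distance $3\delta$ of a step measure of level $k$. Throughout, $0<\delta\le T\wedge\frac1{64}$.

\begin{proposition}\label{pr:LE}
For each $\delta$ there are $k(\delta)$ and $n(\delta)$ with the following property. Let $n\ge n(\delta)$, $\alpha\in\A_n^n$ and $t\in[\delta,T]$, and let $w^1,\dots,w^n$ be $\F^n_{t-\delta}$-measurable with values in $\{0,1\}$. If $U\subset(\{0,1\}\times\R^d)^n$ is a symmetric Borel set with
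\[
\pi^{\otimes n}(U)\le e^{-n\sqrt\delta}\qquad\text{for all }\pi\in\M(k(\delta),\delta),
\]
then $P^\alpha\big((w^i,X^i_t)_{i\le n}\in U\big)\le C\sqrt\delta$.
\end{proposition}
\begin{proof}
By Lemma \ref{le:mom}, there is a compact set which contains $X^i_s$ with probability at least $1-\delta^2/4$, for all $n,i,s,\alpha$. By (S.2), there are step measures $\kappa_1,\dots,\kappa_L$ of some level $k(\delta)$, and a Borel map $l:\R^d\to\{1,\dots,L\}$, such that $\|P_\delta(x,\cdot)-\kappa_{l(x)}\|\le\delta^2/2$ on this compact set. With $s=t-\delta$, the variable
\[
\eta=\frac1n\sum_{i=1}^n\big\|P_\delta(X^i_s,\cdot)-\kappa_{l(X^i_s)}\big\|
\]
has mean at most $\delta^2$. Thus $P^\alpha(\eta>\delta)\le\delta$.

Define $\tilde P$ like $P^\alpha$, but with all the $\beta^i$ set to zero after time $s$. On $\F^n_t$, the relative entropy of $P^\alpha$ with respect to $\tilde P$ is
\[
\operatorname{Ent}=\frac12\E^\alpha\sum_{i=1}^n\int_s^t|\beta^i_u|^2du\le\frac{nK^2\delta}2 .
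\]
Under $\tilde P$ and given $\F^n_s$, the $X^i_t$ are independent with laws $P_\delta(X^i_s,\cdot)$. Apply Lemma \ref{le:shuffle} conditionally, with the $2L$ groups given by $(w^i,l(X^i_s))$. When $\eta\le\delta$, the projection of the resulting measure on $\{0,1\}\times\R^d$ belongs to $\M(k(\delta),\delta)$. Hence the event $E=\{\eta\le\delta,\ (w^i,X^i_t)_i\in U\}$ satisfies
\[
\tilde P(E)\le e^{2n\delta}(n+1)^{2L}e^{-n\sqrt\delta}\le e^{-n\sqrt\delta/2}
\]
for large $n$, because $2\delta\le\sqrt\delta/4$. The entropy inequality \cite[Appendix 1, Proposition 8.2]{KL} gives
\[
P^\alpha(E)\le\frac{\log2+\operatorname{Ent}}{\log(1/\tilde P(E))}\le\frac{2\log 2}{n\sqrt\delta}+K^2\sqrt\delta .\qedhere
\]
\end{proof}

We draw two consequences. The first says that a group of players selected on the basis of the past receives, from any anonymous rule, the same treatment as its neighbors.

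\begin{lemma}\label{le:anon}
Let $\psi:\R^d\times\P(\R^d)\to[0,1]$ be Borel, and let $t\in[\delta,T]$ and $k\ge k(\delta)$. Put $\psi^i=\psi(X^i_t,\mu^n_t)$, and let $\bar\psi^i$ be the average of $\psi^j$ over the players $j$ in the same cell of $\D_k$ as $i$ at time $t$. If $n$ exceeds a threshold depending only on $\delta$, then for every profile and all $\F^n_{t-\delta}$-measurable $w^i\in[0,1]$,
\[
\E^\alpha\Big|\frac1n\sum_{i=1}^nw^i(\psi^i-\bar\psi^i)\Big|\le C\delta^{1/4}.
\]
\end{lemma}
\begin{proof}
Writing $w^i=\int_0^11_{\{w^i>u\}}du$, we may assume $w^i\in\{0,1\}$. The expression inside the absolute value is a symmetric function $\Psi$ of $(w^i,X^i_t)_i$, and $|\Psi|\le1$. We estimate it under $\pi^{\otimes n}$, for $\pi\in\M(k(\delta),\delta)$.

Let $\pi_0$ be a step measure of level $k(\delta)$ with $\|\pi-\pi_0\|\le3\delta$. Let $p(x)$ and $p_0(x)$ be the conditional means of $w$ given $x$ under $\pi$ and $\pi_0$, with $p_0$ chosen constant on cells. Then
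\[
\int|p-p_0|\,d\pi=\int(w-p_0(x))\operatorname{sgn}(p(x)-p_0(x))\,d(\pi-\pi_0)\le3\delta .
\]
Since $\psi^i-\bar\psi^i$ sums to zero over each cell of $\D_k$, we have $\sum_ip_0(x_i)(\psi^i-\bar\psi^i)=0$. Therefore
\[
|\Psi|\le\Big|\frac1n\sum_i(w^i-p(x_i))(\psi^i-\bar\psi^i)\Big|+\frac1n\sum_i|p-p_0|(x_i).
\]
Given the positions, the terms of the first sum are independent and centered, because $\psi^i$ and $\bar\psi^i$ depend only on the positions. Hoeffding's inequality, applied to each sum, gives
\[
\pi^{\otimes n}\big(|\Psi|>2\delta^{1/4}+3\delta\big)\le3e^{-2n\sqrt\delta}.
\]
Now apply Proposition \ref{pr:LE}.
\end{proof}

The second consequence identifies the limits of the marked configurations. We use the following fact. If measures on $[0,T]\times E$ with first marginal $\vartheta$ converge weakly, so do their restrictions to $I\times E$, for every Borel set $I$. To see this, approximate $1_I$ in $L^1(\vartheta)$ by continuous functions.

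\begin{lemma}\label{le:support}
Let $\alpha^n$ be any profiles, and suppose $\Xi^n=\vartheta(dt)P^{\alpha^n}(\nu^n_t\in d\nu)$ converges weakly to $\Xi$. Then for $\Xi$-almost every $(t,\nu)$, the first marginal $m$ of $\nu$ is in $\Pac$, and $\nu\in\Gamma_t(m)$.
\end{lemma}
\begin{proof}
Fix $\delta$. Let $\M\subset\Pac$ be the set of projections of elements of $\M(k(\delta),\delta)$, and let $(O_l)$ be a countable base for the topology of $\P(\R^d\times\H)$. Define
\[
I_{l,r}=\big\{t\in[\delta,T]:(m')^{\otimes n}(N_{n,t}\in O_l)\le e^{-2n\sqrt\delta}\text{ for all }n\ge r,\ m'\in\M\big\}.
\]
This set is Borel, since $m'$ may be restricted to a countable subset that is dense in total variation. The sets $U_r=\bigcup_{l\le r}I_{l,r}\times O_l$ increase with $r$. For large $n$ we have $re^{-2n\sqrt\delta}\le e^{-n\sqrt\delta}$, so Proposition \ref{pr:LE}, with $w^i=0$, gives $\Xi^n(U_r)\le C\sqrt\delta$. Each $U_r$ is a finite disjoint union of products of a Borel set of times with an open set. The fact above and the portmanteau theorem give $\Xi(U_r)\le C\sqrt\delta$. Thus
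\[
E_\delta=\{(t,\nu):t\ge\delta\}\setminus\bigcup_rU_r\qquad\text{satisfies}\qquad\Xi(E_\delta^c)\le C\sqrt\delta .
\]

Let $(t,\nu)\in E_\delta$, and let $m$ be the first marginal of $\nu$. If $\nu\in O_l$, then $t\notin I_{l,r}$ for every $r$. So there are $n_j\to\infty$ and $m_j\in\M$ with
\begin{equation}\label{lower}
m_j^{\otimes n_j}\big(\dist(N_{n_j,t},\nu)<1/j\big)>e^{-2n_j\sqrt\delta}.
\end{equation}
For continuous $\phi$ with $|\phi|\le1$, Hoeffding's inequality bounds the probability that $|\int\phi\,d(e_{n_j}(x)-m_j)|>3\delta^{1/4}$ by $2e^{-4n_j\sqrt\delta}$. Comparing with \eqref{lower}, we get $\limsup_j|\int\phi\,d(m_j-m)|\le3\delta^{1/4}$. Each $m_j$ is within $3\delta$ of a step measure of level $k(\delta)$, and along a subsequence these step measures converge in total variation to some $\tilde m$. Taking the supremum over $\phi$ gives $\|\tilde m-m\|\le3\delta^{1/4}+3\delta$. Along this subsequence,
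\begin{equation}\label{tv}
\limsup_j\|m_j-m\|\le9\delta^{1/4}.
\end{equation}
By the Borel--Cantelli lemma, $\Xi$-almost every $(t,\nu)$ belongs to $E_\delta$ for all small $\delta$ of the form $4^{-i}$. A diagonal choice in \eqref{lower} and \eqref{tv} yields the sequences required in Definition \ref{def:Gamma}.
\end{proof}

\section{Proofs of the main theorems}\label{se:proofs}

\subsection{The control problem in a given environment}
Let $\HH^2$ be the space of progressively measurable $\R^{d'}$-valued processes that are square integrable for $dt\otimes\bar P$. For $\zeta\in\HH^2$, put
\[
R(\zeta)=G(X_T)+\int_0^TH(t,X_t,\zeta_t)dt-\int_0^T\zeta_t\cdot dW_t .
\]
By \eqref{L2} and the Lipschitz property of $H$, there are $Z\in\HH^2$, an adapted process $Y$, and a square integrable martingale $M$ orthogonal to $W$, with $M_0=0$, such that
\begin{equation}\label{bsde}
Y_t=G(X_T)+\int_t^TH(s,X_s,Z_s)ds-\int_t^TZ_s\cdot dW_s-(M_T-M_t).
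\end{equation}
This is the existence theorem for Lipschitz BSDEs in a general filtration \cite[Theorem 5.1]{EPQ}.

\begin{lemma}\label{le:bsde}
We have $V=\bar\E Y_0$. For every $\beta\in\BB$ and $\zeta,\zeta'\in\HH^2$,
\[
\bar\E^\beta R(Z)=V,\qquad J(\beta)=\inf_{\zeta\in\HH^2}\bar\E^\beta R(\zeta),\qquad|\bar\E^\beta[R(\zeta)-R(\zeta')]|\le C\|\zeta-\zeta'\|_{\HH^2}.
\]
The control $\beta$ is optimal if and only if $\beta_t\in\partial_zH(t,X_t,Z_t)$ almost everywhere.
\end{lemma}
\begin{proof}
By Girsanov's theorem,
\[
\bar\E^\beta R(\zeta)=\bar\E^\beta\Big[G(X_T)+\int_0^T\big(H(t,X_t,\zeta_t)-\zeta_t\cdot\beta_t\big)dt\Big].
\]
This gives the Lipschitz bound and the inequality $J(\beta)\le\bar\E^\beta R(\zeta)$. To see that the infimum equals $J(\beta)$, let $\zeta_t$ minimize the integrand among the first $j$ points of $\mathbb Q^{d'}$, and use monotone convergence.

Next, $R(Z)=Y_0+M_T$. The density process of $\bar P^\beta$ starts at $1$ and is a square integrable stochastic integral against $W$. So $\bar\E^\beta R(Z)=\bar\E Y_0$, and
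\[
\bar\E Y_0-J(\beta)=\bar\E^\beta\int_0^T\big(H(t,X_t,Z_t)-Z_t\cdot\beta_t-\ell(t,X_t,\beta_t)\big)dt .
\]
The integrand is nonnegative, and vanishes exactly when $\beta_t\in\partial_zH(t,X_t,Z_t)$. A measurable selection from this subdifferential belongs to $\BB$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main} (convergence)}
The theorem is an immediate consequence of the following statement about arbitrary profiles. Indeed, if the Nash gaps vanish, then (b) and (c) give $V\le J(\beta)$, and the average rewards converge to $V$.

\begin{proposition}\label{pr:limit}
Let $\alpha^n\in\A_n^n$ be arbitrary. There are a subsequence, an environment and a control $\beta\in\BB$ such that, with $\mu=\mu^\beta$ and $\nu_t=\mu_t(dx)\rho_t(x,dh)$:
\begin{enumerate}[(a)]
\item $(\mu^n,\nu^n)$ converges in law to $(\mu,\vartheta(dt)\nu_t)$, and Definition \ref{def:sol}(ii) holds;
\item $\lim_n\frac1n\sum_i\sup_{\alpha'\in\A_n}J_{n,i}(\alpha^{n,-i},\alpha')=V$;
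\item $\limsup_n\frac1n\sum_iJ_{n,i}(\alpha^n)\le J(\beta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the $n$-player game, $\E$ denotes expectation under $P^{\alpha^n}$, and $h^i_t=h_n(t,X^i_t,\mu^n_t)$.

\smallskip
\emph{Step 1: Deviations.}
A \emph{scheme} $s$ assigns to each $n$ and $i\le n$ a control $\alpha^{n,i,s}\in\A_n$. Put $\beta^{i,s}_t=b_n(t,X^i_t,\mu^n_t,\alpha^{n,i,s}_t)$. If player $i$ alone switches to this control, the new measure has density $D^{i,s}_T$ with respect to $P^{\alpha^n}$, where
\[
D^{i,s}=\mathcal E\Big(\int_0^\cdot(\beta^{i,s}_t-\beta^i_t)\cdot dB^i_t\Big).
\]
These martingales have uniformly bounded moments of all orders, and $\E|D^{i,s}_t-D^{i,s}_u|^2\le C|t-u|$. They are orthogonal for distinct $i$. Hence, for $\F^n_t$-measurable $c^i$ with $|c^i|\le1$,
\begin{equation}\label{orth}
\E\Big|\frac1n\sum_i(D^{i,s}_T-D^{i,s}_t)c^i\Big|^2\le\frac Cn .
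\end{equation}
Define random finite measures on $\C$ and on $\C\times[0,T]\times\H$ by
\[
\mu^{n,s}=\frac1n\sum_iD^{i,s}_T\delta_{\omega^i},\qquad\Pi^{n,s}=\frac1n\sum_iD^{i,s}_T\,\delta_{\omega^i}(d\omega)\,\vartheta(dt)\,\delta_{h^i_t}(dh).
\]
The scheme $s=0$ consists of the given controls $\alpha^{n,i}$. For it, $D^{i,0}=1$ and $\mu^{n,0}=\mu^n$, and $\nu^n$ is a continuous image of $\Pi^{n,0}$.

We now build a countable family of schemes that can use all the information which will be public in the limit. Call the points of $[0,T)\cap T\mathbb Q$ \emph{dates}. For each date $u$, fix a countable family of bounded continuous $\F_u$-measurable functions $\phi$ on $\C$ which determines finite measures on $\F_u$. Fix also a countable measure-determining family of bounded continuous functions $\chi$ on $[0,T]\times\R^d\times\H$. The \emph{statistics of date $u$} of a scheme $s$ are the $\F^n_u$-measurable variables
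\[
\frac1n\sum_iD^{i,s}_u\phi(\omega^i),\qquad\int1_{\{t\le u\}}\chi\,d\nu^n .
\]
A \emph{simple rule} is an expression $\zeta_t=\sum_j\zeta_j1_{(u_j,u_{j+1}]}(t)$, where $0=u_0<\dots<u_J=T$ lie in $T\mathbb Q$. Each coordinate of $\zeta_j$ is a rational polynomial, truncated at a rational level, in finitely many statistics and coordinates of $\omega_u$, all of dates at most $u_j$. Evaluating the rule on $\omega^i$ gives a bounded adapted process $\zeta^i$. The rule defines a scheme $s(\zeta)$, in which player $i$ chooses an action attaining the maximum in $h^i_t(\zeta^i_t)$.

Start from the scheme $0$ and a scheme $s^*$ of $1/n$-optimal responses to $\alpha^n$. Add the schemes $s(\zeta)$ for all simple rules built from the statistics of the schemes already present, and repeat. The union $\S$ of these families is countable, and contains $s(\zeta)$ for every simple rule built from $\S$.

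\smallskip
\emph{Step 2: The environment.}
By Lemma \ref{le:mom} and Cauchy--Schwarz, the mean measures $\E\Pi^{n,s}$ are tight, and
\begin{equation}\label{ui}
\sup_n\E\int\Big(|h(0)|^2+\sup_u|W_u|^2\Big)d\Pi^{n,s}<\infty .
\end{equation}
So the random measures $\Pi^{n,s}$ are tight, and so are $\Lambda^n=\vartheta(dt)\delta_{\nu^n_t}(d\nu')$. Pass to a subsequence along which they converge jointly in law to $((\Pi^s)_{s\in\S},\Lambda)$. Let $(\Omega^0,\G_T,P^0)$ be the canonical space of this limit. Write $\mu^s$, $\mu$ and $\nu$ for the corresponding limits of $\mu^{n,s}$, $\mu^n$ and $\nu^n$. By \eqref{orth}, the statistics converge jointly with them, to $\int\phi\,d\mu^s$ and $\int1_{\{t\le u\}}\chi\,d\nu$. For $t<T$, let $\G_t$ be generated by the limiting statistics of dates at most $t$.

The $(t,x)$-marginal of $\nu$ is $\vartheta(dt)\mu_t(dx)$. On $[0,T)$, the random measure $\nu$ is adapted and has no atoms in time, so it is predictable. Disintegrate $P^0(d\omega^0)\nu(dt,dx,dh)$ with respect to the product of the predictable $\sigma$-field and $\mathcal B(\R^d)$. This gives a kernel $\rho_t(x,dh)$ for $t<T$. Two predictable random measures with the same expectations on predictable sets coincide \cite[Theorem II.1.8]{JS}. Disintegrating the atom at $T$ with respect to $\G_T\otimes\mathcal B(\R^d)$ as well, we obtain
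\[
\nu=\vartheta(dt)\nu_t,\qquad\nu_t=\mu_t(dx)\rho_t(x,dh),\qquad P^0\text{-a.s.}
\]

Write $\Lambda=\vartheta(dt)\Lambda_t(d\nu')$. Three properties of $\Lambda^n$ pass to the limit: for $\vartheta$-almost every $t$, the barycenter of $\Lambda_t$ is $\nu_t$; the measure $\Lambda_t$ is carried by measures with first marginal $\mu_t$; and $\Lambda_T$ is a Dirac mass. Lemma \ref{le:support}, applied to $\Xi^n=\E\Lambda^n$, shows that $\Lambda_t$ is carried by $\Gamma_t(\mu_t)$. This is condition (ii) of Definition \ref{def:sol}.

\smallskip
\emph{Step 3: For each $s\in\S$, there is $\beta^s\in\BB$ with $\mu^s=\mu^{\beta^s}$.}
Let $\Q$ be the set of laws on $\C$ with density $\mathcal E(\int\gamma\cdot dW)_T$ with respect to $\X$, where $\gamma$ is progressively measurable and $|\gamma|\le K$. These densities are the terminal values of the square integrable martingales $L=1+\int\theta\cdot dW$ with $|\theta|\le KL$. They form a bounded closed convex subset of $L^2(\X)$, so $\Q$ is convex and weakly compact, as observed by Bene\v s \cite{Be}.

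For bounded continuous $\Phi$ on $\C$, solve under $\X$ the BSDE
\[
y_t=\Phi+\int_t^TK|z_u|du-\int_t^Tz_u\cdot dW_u .
\]
Then $y_0$ is a bounded function of $X_0$, and $\int_0^T|z_t|^2dt$ has moments of all orders \cite[Theorem 5.1]{EPQ}. The choice $\gamma=Kz/|z|$ shows that $\int y_0\,d\lambda_0\le\max_{Q\in\Q}\int\Phi\,dQ$. In the $n$-player game,
\[
\Phi(\omega^i)\le m^i_T,\qquad m^i_t:=y_0(X^i_0)+\int_0^tz_u(\omega^i)\cdot(dW^i_u-\beta^{i,s}_udu).
\]
By It\^o's formula, $D^{i,s}m^i-y_0(X^i_0)$ is a stochastic integral against $B^i$. It is bounded in $L^2$, uniformly in $n$ and $i$, by Lemma \ref{le:mom}. Orthogonality and the law of large numbers for the $X^i_0$ give $\frac1n\sum_iD^{i,s}_Tm^i_T\to\int y_0\,d\lambda_0$ in $L^2$. Hence
\[
\int\Phi\,d\mu^s\le\max_{Q\in\Q}\int\Phi\,dQ\qquad\text{a.s.}
\]
By the Hahn--Banach theorem and the Lindel\"of property, countably many such inequalities characterize $\Q$ among finite measures. So $\mu^s\in\Q$ almost surely.

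Let $L_T$ be a jointly measurable version of $d\mu^s/d\X$, and let $L_t=\bar\E[L_T|\G_T\otimes\F_t]$. Martingale representation in this larger filtration gives $L=\mathcal E(\int\beta^s\cdot dW)$, with $|\beta^s|\le K$ because $\mu^s\in\Q$. For each date $u$, the restriction of $\mu^s$ to $\F_u$ is $\G_u$-measurable, so $L_u$ has a $\G_u\otimes\F_u$-measurable version. By continuity, $L$ is adapted to the augmentation of $(\G_t\otimes\F_t)$. The same is then true of $\beta^s=L^{-1}d\langle L,W\rangle/dt$, which proves the claim.

Set $\beta=\beta^0$. Lemma \ref{le:mom} and Fatou's lemma give $\bar\E^\beta\iint|h(0)|^4\rho_t(X_t,dh)\vartheta(dt)<\infty$. By Cauchy--Schwarz, \eqref{L2} follows. This completes the construction of the environment and the proof of (a).

\smallskip
\emph{Step 4: A deviating player sees the same kernel $\rho$.}
We claim that for $s\in\S$, almost surely,
\begin{equation}\label{factor}
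\int\Psi(t,\omega_{\cdot\wedge t},h)\,d\Pi^s=\int\vartheta(dt)\int\mu^s(d\omega)\int\Psi(t,\omega_{\cdot\wedge t},h)\rho_t(X_t,dh)
\end{equation}
for all Borel $\Psi\ge0$. It suffices to treat one product $\Psi=\phi(t,\omega_{\cdot\wedge t})\psi(h)$ of Lipschitz functions with values in $[0,1]$, since countably many of these determine the two measures. Put $\phi^i_t=\phi(t,\omega^i_{\cdot\wedge t})$ and $\psi^i_t=\psi(h^i_t)$. Let $\bar\psi^{i,k}_t$ be the cell average over $\D_k$ from Lemma \ref{le:anon}. We first show that
\begin{equation}\label{replace}
\lim_{k\to\infty}\limsup_{n\to\infty}\E\Big|\int\frac1n\sum_iD^{i,s}_T\phi^i_t(\psi^i_t-\bar\psi^{i,k}_t)\,\vartheta(dt)\Big|=0 .
\end{equation}
Times $t<\delta$ contribute at most $\delta$. For $t\ge\delta$, we make three replacements. By \eqref{orth}, changing $D^{i,s}_T$ to $D^{i,s}_t$ costs $O(n^{-1/2})$. Changing it further to $D^{i,s}_{t-\delta}\wedge\delta^{-1/8}$ costs at most $C\delta^{1/8}$. Changing $\phi^i_t$ to $\phi(t,\omega^i_{\cdot\wedge(t-\delta)})$ has a cost which vanishes uniformly as $\delta\to0$, by tightness. The resulting weights are $\F^n_{t-\delta}$-measurable and bounded by $\delta^{-1/8}$. For $k\ge k(\delta)$ and large $n$, Lemma \ref{le:anon} bounds what remains by $C\delta^{1/8}$. This proves \eqref{replace}.

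The term of \eqref{replace} involving $\psi^i_t$ is $\int\Psi\,d\Pi^{n,s}$. The term involving $\bar\psi^{i,k}_t$ equals $\sum_{I\in\D_k}\int u^n_I(t)a^n_I(t)\vartheta(dt)$, where
\[
u^n_I(t)=\int\phi(t,\omega_{\cdot\wedge t})1_I(X_t)\,d\mu^{n,s},\qquad a^n_I(t)=\frac{\int1_I(x)\psi(h)\,d\nu^n_t}{\mu^n_t(I)}\in[0,1],
\]
with $0/0=0$. By Skorokhod's theorem, assume that $(\Pi^{n,s},\Pi^{n,0})$ converges almost surely, and fix a realization. For $t>0$, the measures $\mu^s_t$ and $\mu_t$ are equivalent and absolutely continuous, by Step 3. So $u^n_I(t)$ converges boundedly to the same expression $u_I(t)$ formed with $\mu^s$, and $\mu^n_t(I)\to\mu_t(I)$. Since $\nu^n\to\nu$, every weak$^*$ limit point $a_I$ of $a^n_I$ in $L^\infty(\vartheta)$ satisfies $a_I(t)\mu_t(I)=\int1_I\psi\,d\nu_t$. Also, $u_I(t)=0$ whenever $\mu_t(I)=0$. The sum therefore converges to
\[
\int\vartheta(dt)\int\phi(t,\omega_{\cdot\wedge t})\psi_k(t,X_t)\,\mu^s(d\omega),
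\]
where $\psi_k(t,\cdot)$ is the conditional expectation of $x\mapsto\int\psi(h)\rho_t(x,dh)$ given $\D_k$ under $\mu_t$. As $k\to\infty$, the martingale convergence theorem and $\mu^s_t\ll\mu_t$ show that this tends to the right side of \eqref{factor}. Fatou's lemma in \eqref{replace} proves the claim.

\smallskip
\emph{Step 5: Rewards.}
For a simple rule $\zeta$ built from $\S$, put
\[
R^i(\zeta)=\int h^i_t(\zeta^i_t)\vartheta(dt)-\int_0^T\zeta^i_t\cdot dW^i_t .
\]
Since $\E[D^{i,s}_T\int\zeta^i\cdot dW^i]=\E[D^{i,s}_T\int\zeta^i\cdot\beta^{i,s}dt]$, the definition of $h_n$ gives
\begin{equation}\label{ineq}
J_{n,i}(\alpha^{n,-i},\alpha^{n,i,s})\le\E[D^{i,s}_TR^i(\zeta)],\qquad\text{with equality if }s=s(\zeta).
\end{equation}
The average $\frac1n\sum_iD^{i,s}_TR^i(\zeta)$ is the integral of $h(\zeta_t)$ against $\Pi^{n,s}$, minus the integral of the finite sum $\int\zeta\cdot dW$ against $\mu^{n,s}$. These integrands are jointly continuous in $(t,\omega,h)$ and in the statistics, except at finitely many times of $\vartheta$-measure zero. By \eqref{ui}, they can be truncated with an error that is uniformly small in $L^1$. The total masses are bounded in $L^2$. We may thus pass to the limit, and \eqref{factor} and Step 3 give
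\begin{equation}\label{limR}
\lim_n\frac1n\sum_i\E[D^{i,s}_TR^i(\zeta)]=\bar\E^{\beta^s}R(\zeta),\qquad s\in\S .
\end{equation}
On the right, $\zeta$ is evaluated on the limiting statistics, and is an element of $\HH^2$.

Simple rules are dense in $\HH^2$. Indeed, any element is approximated by step processes whose value on $(u_j,u_{j+1}]$ is measurable at a time strictly before $u_j$, and hence almost surely equal to a $\G_{u_j}\otimes\F_{u_j}$-measurable variable. This $\sigma$-field is generated by the countably many variables allowed in $\zeta_j$, and truncated rational polynomials in them are dense in $L^2$.

By Lemma \ref{le:bsde}, the right side of \eqref{limR} is within $C\|\zeta-Z\|_{\HH^2}$ of $V$, whatever $s$ is. Taking $s=s^*$ in \eqref{ineq} and letting $\zeta\to Z$ gives the upper bound in (b). Taking $s=s(\zeta)$ gives the lower bound. Finally, $s=0$ gives
\[
\limsup_n\frac1n\sum_iJ_{n,i}(\alpha^n)\le\inf_\zeta\bar\E^\beta R(\zeta)=J(\beta),
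\]
which is (c).
\end{proof}

\subsection{Proof of Theorem \ref{th:exist} (existence)}
By Theorem \ref{th:main}, it suffices to construct $\epsilon$-Nash equilibria for fixed $n$. We work under $\X^{\otimes n}$, and proceed backward along the grid $t_j=jT/r$, starting from $Y^i_T=g_n(X^i_T,\mu^n_T)$.

Given $Y^i_{t_{j+1}}\in L^2$, let $(\zeta^{il})_{l\le n}$ be the integrands of its martingale representation on $(t_j,t_{j+1}]$. On this interval, let $\alpha^i_t$ attain the maximum in $h_n(t,X^i_t,\mu^n_t)(\zeta^{ii}_t)$. With these controls fixed, solve on the same interval the linear BSDEs
\[
dY^i_t=-\xi^i_tdt+\sum_lZ^{il}_t\cdot dW^l_t,\qquad\xi^i_t=f_n(t,X^i_t,\mu^n_t,\alpha^i_t)+\sum_lZ^{il}_t\cdot\beta^l_t .
\]
This defines a profile $\alpha$, with $J_{n,i}(\alpha)=\E Y^i_0$. The standard a priori estimate on $[0,T]$ gives $\E\int_0^T|\xi^i_t|^2dt\le C_n$, where $C_n$ does not depend on $r$. On each interval, $\sum_l\int(Z^{il}-\zeta^{il})\cdot dW^l$ equals $\int\xi^i_tdt$ minus its conditional expectation given $\F^n_{t_j}$. Therefore
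\[
\E\int_0^T|Z^{ii}_t-\zeta^{ii}_t|^2dt\le C_nT/r .
\]
Suppose player $i$ switches to $\alpha'$, and let $\E'$ denote the resulting expectation. His gain is the expectation of the time integral of the difference between the values of $f_n+Z^{ii}_t\cdot b_n$ at $\alpha'_t$ and at $\alpha^i_t$. By the choice of $\alpha^i$, this is at most $2K\E'\int_0^T|Z^{ii}_t-\zeta^{ii}_t|dt$. By Cauchy--Schwarz, the gain is $O(r^{-1/2})$, uniformly in $\alpha'$. \qed

\subsection{Proof of Theorem \ref{th:uniq} (uniqueness)}
We first note that under (U.1), every $\nu\in\Gamma_t(m)$ is carried by the pairs $(x,h)$ for which $h-H_0(t,x,\cdot)$ is constant. By Lusin's theorem, $x\mapsto H_0(t,x,\cdot)$ is continuous on a closed set $E$ with $m(E)>1-\epsilon$. The pairs in question with $x\in E$ form a closed set, to which $N_{n_j,t}$ gives mass at least $1-2\epsilon$ outside an exponentially unlikely event. The same bound then holds for $\nu$, and $\epsilon$ is arbitrary.

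It follows that in any environment satisfying Definition \ref{def:sol}(ii),
\begin{equation}\label{sep}
H(t,x,z)=H_0(t,x,z)+F_t(x)
\end{equation}
almost everywhere, where $F_t$ is a mixture of functions $F^\nu$ with $\nu\in\Gamma_t(\mu_t)$. The inequality in (U.3) is preserved by such mixtures.

Take two solutions, indexed by $j=1,2$, and place their environments independently on a product space. The solutions of \eqref{bsde} remain solutions in the product filtration. So each $\beta^j$ remains optimal for its objective $J^j$, by Lemma \ref{le:bsde}. In the sum below, the running rewards associated with $H_0$ cancel:
\[
J^1(\beta^1)-J^1(\beta^2)+J^2(\beta^2)-J^2(\beta^1)=\E\int\vartheta(dt)\int(F^1_t-F^2_t)\,d(\mu^1_t-\mu^2_t)\le0 .
\]
Both differences on the left are nonnegative, so $\beta^2$ is also optimal for $J^1$. By Lemma \ref{le:bsde} and (U.2), the optimal control is unique. Thus $\beta^1=\beta^2$, and $\mu^1=\mu^2$ almost surely. Since $\mu^1$ and $\mu^2$ are independent, they equal the same deterministic measure. \qed

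Corollary \ref{co:conv} follows from this and Theorem \ref{th:main}.

\subsection{Proof of Theorem \ref{th:approx} (approximation)}
Apply Proposition \ref{pr:limit} to the profiles $\alpha^{n,i}=\hat\alpha(\omega^i)$, along any subsequence. The $\omega^i$ are i.i.d.\ with law $\hat\mu$. So $\mu=\hat\mu$ and $\nu_t=\hat\nu_t$, and \eqref{sep} holds with the deterministic function $F$ of the statement. Equation \eqref{bsde} can then be solved on $\C$ alone. An action maximizing $f^0+Z_t\cdot b$ attains the value $\bar\E Y_0$, so $V$ is the value of the one-player problem. By (b), the average reward of a best response converges to $V$. On the other hand,
\[
\frac1n\sum_iJ_{n,i}(\alpha^n)=\E^{\hat\mu}\Big[\int_0^Tf^0(t,X_t,\hat\alpha_t)dt-\int_0^TH_0(t,X_t,0)dt\Big]+\E\int h(0)\,d\nu^n .
\]
By (a), this converges to the reward of $\hat\alpha$ in the one-player problem, which is $V$. Hence $\epsilon_n(\alpha^n)\to0$. By symmetry, all players have the same gap. \qed

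\section{Conclusions}
For diffusions that smooth out initial conditions, the mean field description of closed-loop equilibria follows from anonymity and growth bounds alone. The interaction enters the limit only through the static object $\Gamma$, so identifying the limit of a particular game reduces to a concentration estimate for independent samples. Continuous couplings, rank effects, nearest-neighbor rules and discontinuous aggregate outcomes are all covered by the same theorem.

We have not treated common noise, controlled volatility, unbounded controlled drifts or interaction through the controls, and we give no rate of convergence. When $\Gamma$ is set-valued and monotonicity fails, we do not claim that every solution of the MFG is a limit of approximate equilibria. Deciding which solutions are such limits remains open.

\end{document}
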